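# Activated dynamic scaling along the entire percolation line of the dilute quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, in every dimension $d\ge2$, that the tunnelling gap of critical percolation clusters of quantum Ising spins is exponentially small in their mass up to the transverse field $h_M$ at which they lose their order, and that this law fails beyond $h_M$. Activated scaling of the local spectrum and of the magnetization follows on the whole line $h<h_M$. We also prove that $h_M$ strictly exceeds the critical field of the Ising chain, and that the line separates an ordered phase from a Griffiths phase.

---

At some random quantum critical points the logarithm of the relaxation time grows as a power of a length. Fisher found this activated scaling in the random transverse-field Ising chain [1]. Senthil and Sachdev [2] argued that it also occurs in dilute Ising magnets with $d>1$, on the critical line at the percolation threshold proposed by Harris [3]. Their argument assumes a transverse field $h$ much weaker than the exchange $J$. It estimates the gap of an $N$-spin cluster as $e^{-cN}$ in $N$th order perturbation theory, and replaces $c$ by a typical value. Simulations support the picture [4,5] and place the multicritical end of the line at $h=1.597(4)J$ on the bond-diluted square lattice [5]. Much of the line thus lies above $h=J$, where the one-dimensional segments of a cluster are by themselves paramagnetic. The rigorous results known to us do not reach this regime. Splittings exponentially small in the volume have been proved by expansions at weak field [6], while the general theorem assuming only long-range order gives $O(1/N)$ [7]. For the related contact process, exponential lifetimes on arbitrary connected graphs of bounded degree are known on the ordered side of the one-dimensional threshold [8].

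In this paper we remove the weak-field assumption and prove activated scaling on its full range. The main step is a two-sided bound, valid on any graph of bounded degree, between the order of the ground state and the logarithm of its gap (Theorem 1). It yields the scaling laws of Ref. [2], up to constant factors, at every $h<h_M$ (Theorem 2). We then show that $h_M>J$ (Theorem 3), and identify the phases on both sides of the line (Theorem 4).

We study the Hamiltonian

$$\mathcal H=-\sum_{\langle xy\rangle}J_{xy}Z_xZ_y-h\sum_xX_x \tag{1}$$

on $\mathbb Z^d$, $d\ge2$, with Pauli matrices $X,Z$. Independently, each $J_{xy}$ is $0$ with probability $p$ and $J>0$ (an *open* bond) with probability $q=1-p$. The lattice percolates for $p<p_c$. We put $z=2d$ and write $[\cdot]$ for disorder averages. The letters $c$ and $A$ denote positive constants that may change from line to line.

Consider first any finite graph with $N$ sites, degrees at most $z$, and exchange $J$ on each bond. The ground state $\psi$ is unique, positive in the $Z$ basis, and even under the global spin flip. Let $E_0$ be its energy and $\Delta$ the gap above it. Define

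$$G_{xy}(t)=\langle\psi|Z_xe^{-|t|(\mathcal H-E_0)}Z_y|\psi\rangle,\qquad \Gamma(s)=\int_0^\infty e^{-st}G(t)\,dt, \tag{2}$$

and put $C=G(0)$ and $\chi=\Gamma(0)$. With $\mathcal Z=\sum_xZ_x$, the order parameter and the tunnelling action are

$$m=\langle\mathcal Z^2\rangle^{1/2}/N,\qquad S=\ln(2h/\Delta).$$

The matrix $G(t)$ is positive semidefinite, with entries at most $e^{-\Delta|t|}$. In particular $\chi_{xy}\le1/\Delta$.

We shall also allow site-dependent fields $h_x>0$. By the Trotter formula, time-ordered correlations of the $Z_x$ are limits of classical ferromagnetic Ising correlations, so the Griffiths inequalities apply [9]. Correlations are nonnegative, and they increase when a transverse field is lowered or a bond or positive longitudinal field is added. Also $G_{a'b}(t)\ge G_{a'a}(\tau)G_{ab}(t-\tau)$. Integrating this over all $t$, and comparing with systems of one and two spins, gives

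$$\chi_{a'b}\ge G_{a'a}(\tau)\chi_{ab},\qquad G_{xx}(t)\ge e^{-2h_x|t|},\qquad C_{xy}^2\ge\frac{J^2}{J^2+(h_x+h_y)^2}, \tag{3}$$

the last for bonded sites $x,y$. Thus $S\ge0$.

**Theorem 1.** *Let $0<h<h_1$, $L=\ln(h_1/h)$ and $K=1+2zJ/h$. Let $\lambda$ be the largest eigenvalue of $C$ at field $h_1$, so that $\lambda\ge Nm(h_1)^2$. Then at field $h$,*

$$(\lambda-1)L-\ln N\;\le\;S\;\le\;\ln2+4Nm\ln(eK^2/m), \tag{4}$$

*and for all $t>0$ the operator norm of $G(t)$ satisfies*

$$\|G(t)\|\ge\lambda-1-L^{-1}\ln(N+2h_1N^2t). \tag{5}$$

The lower bounds come from a differential inequality. Following Ginibre [9], introduce a second, primed copy of the system. At each site use the basis

$$e_{1,2}=(\uparrow\uparrow\pm\downarrow\downarrow)/\sqrt2,\qquad e_{3,4}=(\uparrow\downarrow\pm\downarrow\uparrow)/\sqrt2 .$$

The operators $U=Z+Z'$, $V=Z-Z'$, $X+X'$ and $B=X'-X$ exchange, respectively, $e_1\leftrightarrow e_2$, $e_3\leftrightarrow e_4$, $e_1\leftrightarrow e_3$ and $e_2\leftrightarrow e_4$. Each does so with matrix element $2$ and annihilates the other two states. The operator $Q=ZZ'$ is diagonal with entries $\pm1$.

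Since $Z_xZ_y+Z'_xZ'_y=(U_xU_y+V_xV_y)/2$, the matrix $-(\mathcal H+\mathcal H')$ has nonnegative entries. So does $\psi\otimes\psi$, being the normalized limit of $e^{-t(\mathcal H+\mathcal H')}\bigotimes_x(e_1+e_3)$. Hence time-ordered expectations of products of $U,V,B$ are nonnegative, and replacing $B$ by $QB$ cannot increase their absolute value.

Place site $a$ at time $0$, site $b$ at time $t$, and site $x$ at time $\tau$. First-order perturbation theory expresses $\partial G_{ab}/\partial h_x$ as the integral over $\tau$ of the connected correlation of $Z_aZ_b$ with $X_x$. In the doubled system this reads

$$-\frac{\partial G_{ab}(t)}{\partial h_x}=\frac14\int d\tau\,\langle(U_aV_b+V_aU_b)B_x\rangle\ \ge\ \frac14\int d\tau\,\big|\langle(U_aV_b-V_aU_b)Q_xB_x\rangle\big| .$$

Now $U_aV_b-V_aU_b=2(Z'_aZ_b-Z_aZ'_b)$. With $\dot Z_x=[\mathcal H,Z_x]=2h_xZ_xX_x$, we also have $2h_xQ_xB_x=Z_x\dot Z'_x-\dot Z_xZ'_x$. The last expectation therefore factorizes over the two copies. Writing $u(\tau)=G_{ax}(\tau)$ and $v(\tau)=G_{xb}(t-\tau)$, we obtain

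$$-h_x\frac{\partial G_{ab}(t)}{\partial h_x}\ge\frac12\int_{-\infty}^\infty|u\dot v-\dot uv|\,d\tau . \tag{6}$$

This is a continuous-time form of the inequality that Lebowitz and Pfister used to bound the classical surface tension [10]. We use it to obtain closed inequalities for the correlation functions themselves.

First, keep only $0<\tau<t$ in Eq. (6), drop the absolute value, and take the Laplace transform in $t$. The transform of $-\dot G$ is $C-s\Gamma$. Summing over $x$ at uniform field gives, entry by entry,

$$-h\,\partial_h\Gamma\ge\tfrac12(C\Gamma+\Gamma C)-s\Gamma^2 . \tag{7}$$

Second, replace the absolute value by a factor $\operatorname{sgn}\tau$ and integrate over all real $t$. We have $\int\dot v\,dt=0$, $\int v\,dt=2\chi_{xb}$ and $-\int\dot u\operatorname{sgn}\tau\,d\tau=2C_{ax}$. With Eq. (3), this gives

$$-h_x\frac{\partial\chi_{ab}}{\partial h_x}\ge C_{ax}\chi_{xb}\ge C_{ax}^2\chi_{ab}. \tag{8}$$

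Let $e$ be a nonnegative unit eigenvector of $C(h_1)$ with eigenvalue $\lambda$, and put $y=e\cdot\Gamma(s)e$. At any field between $h$ and $h_1$ we have $Ce\ge\lambda e$ entrywise. We also have $|\Gamma e|^2\le\|\Gamma\|y$, and $\|\Gamma\|$ is largest at field $h$. Equation (7) then shows that the derivative of $\ln y$ with respect to minus the logarithm of the field is at least $\lambda-s\|\Gamma(s)\|_h$. By Eq. (3), $y\ge1/(s+2h_1)$ at $h_1$. Bounding the norm by the trace, $y\le N/(s+\Delta)$ at $h$. Therefore, at field $h$,

$$\exp\{(\lambda-s\|\Gamma(s)\|)L\}\le N\,\frac{s+2h_1}{s+\Delta}. \tag{9}$$

Setting $s=0$ proves the lower bound in Eq. (4). Since $G$ decreases in time as a quadratic form, $s\|\Gamma(s)\|\le\|G(t)\|+stN$. Setting $s=1/(Nt)$ proves Eq. (5).

For the upper bound in Eq. (4), let $\sigma^x$ be the configuration $\sigma$ with spin $x$ reversed. The operator $-\mathcal L=-\psi^{-1}(\mathcal H-E_0)\psi$ generates a Markov chain with flip rates $h\psi(\sigma^x)/\psi(\sigma)$. It has reversible measure $\pi=\psi^2$, gap $\Delta$, and Dirichlet form

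$$\mathcal E(f,f)=h\sum_{\{\eta,\eta'\}}\psi(\eta)\psi(\eta')\,(f(\eta)-f(\eta'))^2, \tag{10}$$

summed over unordered pairs that differ by one flip. We need three facts.

(i) *Always $\psi(\sigma^x)\le K\psi(\sigma)$.* Let $K_x\ge1$ be the maximum of this ratio, attained at $\sigma$. By maximality, the flip rate of any other site is no larger in $\sigma^x$ than in $\sigma$. The eigenvalue equation says that the exchange energy minus the total flip rate equals $E_0$ in every configuration. Subtracting this identity at $\sigma$ and $\sigma^x$ gives $h(K_x-1/K_x)\le2zJ$.

(ii) *There is a normalized eigenstate $\phi=f\psi$ of energy $E_0+\Delta$, with $f$ odd and increasing.* The function $\psi$ is a limit of marginals of ferromagnetic Ising weights, so it satisfies the FKG lattice condition [11]. Hence $\pi$ is positively associated, and $e^{-t\mathcal L}$ preserves increasing functions. Increasing functions span all functions. Applying $e^{t(\Delta-\mathcal L)}$ to a suitable one of mean zero, and letting $t\to\infty$, gives a nonconstant increasing eigenfunction $f_0$. Then $\Delta\,\pi(f_0\mathcal Z)=\mathcal E(f_0,\mathcal Z)>0$, so $\mathcal Z$ has a nonzero projection on the eigenspace. Take $f$ proportional to $\lim_te^{t(\Delta-\mathcal L)}\mathcal Z$. This also shows that $\Delta$ is the decay rate of $\sum_{xy}G_{xy}(t)$, so $\Delta$ increases with $h$.

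(iii) *This state has $\langle\phi|\mathcal Z^2|\phi\rangle\le3N^2m^2$.* Lebowitz's four-point inequality [12] gives

$$\langle\mathcal Z(t)\mathcal Z(0)^2\mathcal Z(-t)\rangle\le\langle\mathcal Z(t)\mathcal Z(-t)\rangle\langle\mathcal Z^2\rangle+2\langle\mathcal Z(t)\mathcal Z(0)\rangle^2 .$$

Multiply by $e^{2\Delta t}$, let $t\to\infty$, and use $0<\langle\phi|\mathcal Z|\psi\rangle^2\le\langle\mathcal Z^2\rangle$.

Consider now the probability measures $\nu_\pm=2\phi^2\,\mathbf 1(\pm f>0)$. Their densities relative to $\pi$ are increasing and decreasing, respectively. By positive association, $\nu_+$ stochastically dominates $\nu_-$, so they can be coupled with $\sigma\ge\sigma'$. The mean number of differing spins is $\nu_+(\mathcal Z)$, which is at most $\sqrt3Nm$ by (iii). Put $r=\min(N,\lfloor4Nm\rfloor)\ge1$. By Markov's inequality, the configurations with $f>0$ that lie within $r$ flips of $\{f<0\}$ carry $\phi^2$-weight at least $1/4$.

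From each such $\sigma$, choose a path of at most $r$ flips to $\{f<0\}$. On some step $\{\eta,\eta'\}$ the function $f$ changes by at least $f(\sigma)/r$. By (i),

$$\phi(\sigma)^2\le r^2K^{2r}\psi(\eta)\psi(\eta')(f(\eta)-f(\eta'))^2 .$$

A given step serves at most $\sum_{j\le r}\binom Nj\le(eN/r)^r$ configurations. Summing, as in the usual path bounds for Markov chains [13], gives $1/4\le r^2K^{2r}(eN/r)^r\Delta/h$. Since $4r^2\le4^r$, we get $\ln(h/\Delta)\le r\ln(4eK^2N/r)$. The right side increases with $r$ for $r\le4K^2N$, so we may replace $r$ by $4Nm$. This proves Theorem 1. ∎

We now return to the dilute lattice. Let $N,m,S$ refer to the cluster of the origin, and put $\mathcal P(n)={\rm Prob}(n\le N<\infty)$. Let $[\cdot]_n$ denote the average at $p_c$ conditioned on $n\le N<\infty$, and define

$$m_n^2=[m^2]_n,\qquad\kappa_n=[S/N]_n,\qquad h_M=\sup\{h:\liminf_nm_n(h)>0\}. \tag{11}$$

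Thus $h_M$ is the field at which large critical clusters lose their order, which is how Ref. [2] describes the end of the line.

We consider two observables. The first is the averaged local spectral weight below frequency $\omega$,

$$W(\omega)=\big[\langle Z_0\,\mathbf 1(\mathcal H-E_0\le\omega)\,Z_0\rangle;\ N<\infty\big],$$

which is the frequency integral of the dissipative local susceptibility divided by $\pi$. The second is the magnetization $M(H)=[\langle Z_0\rangle_H;\,N<\infty]$ in a longitudinal field $H$. By translation invariance, $Z_0$ may be replaced in both by a site averaged over the cluster.

**Theorem 2.** *Let $p=p_c$. If $0<h<h_M$, then $\liminf\kappa_n>0$, and there are $c,c_1,c_2>0$ such that, for all small $\omega$ and $H$,*

$$c\,\mathcal P\big(c_2\ln\tfrac h\omega\big)\le W(\omega)\le\mathcal P\big(c_1\ln\tfrac h\omega\big), \tag{12}$$

$$c\,\mathcal P\big(c_2\ln\tfrac hH\big)\le M(H)\le\mathcal P\big(c_1\ln\tfrac hH\big)+(H/h)^{1/3}. \tag{13}$$

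*If $h>h_M$, then $\liminf\kappa_n=0$.*

To prove this, divide Eq. (4) by $N$ and average. The function $m\ln(eK^2/m)$ is increasing and concave on $[0,1]$, so

$$Lm_n(h_1)^2-o(1)\le\kappa_n(h)\le4m_n(h)\ln\frac{eK^2}{m_n(h)}+o(1). \tag{14}$$

This gives both assertions about $\kappa_n$.

For the upper bounds in Eqs. (12) and (13), set $1/c_1=8\ln(eK^2)$. By Eq. (4), every cluster with $N<c_1\ln(h/\omega)$ has $\Delta>\sqrt{h\omega}>\omega$, and so contributes nothing to $W(\omega)$. In a field $H$, let $\epsilon$ be the norm of the part of the ground state orthogonal to $\psi$. The variational principle gives $\Delta\epsilon^2\le H\langle\mathcal Z\rangle_H$, and parity gives $\langle\mathcal Z\rangle_H\le2N\epsilon$. The magnetization per spin is therefore at most $4NH/\Delta$. For $N<c_1\ln(h/H)$ and small $H$, this is less than $(H/h)^{1/3}$.

For the lower bounds, fix $h_1\in(h,h_M)$, and choose $\mu>0$ with $\liminf m_n(h_1)^2>2\mu^2$. Since $m\le1$, for all large $n$ we have

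$${\rm Prob}\big(n\le N<\infty,\ m(h_1)\ge\mu\big)\ge\mu^2\mathcal P(n). \tag{15}$$

Set $c_2=4/(\mu^2L)$, and take a cluster with $m(h_1)\ge\mu$ and $N\ge c_2\ln(h/\omega)$. For small $\omega$, Eq. (5) gives $\|G(t)\|\ge\mu^2N/2$ at $t=N/\omega$. The spectral weight per spin below $\omega$ is then at least

$$N^{-1}\operatorname{tr}G(t)-e^{-\omega t}\ge\mu^2/2-e^{-N}.$$

Together with Eq. (15), this proves Eq. (12).

If instead $N\ge c_2\ln(h/H)$, the same bound on $\|G(t)\|$ holds at $t=1/(NH)$. Switching off $H$ outside the time interval $[0,t]$ only lowers the magnetization. The path measure is then tilted by $e^F$, where $F=H\int_0^t\mathcal Z(\tau)\,d\tau$ and $|F|\le1$. All correlations are nonnegative, and $G$ has entries in $[0,1]$, so

$$\langle\mathcal Z\rangle_H\ge\frac{\langle\mathcal Z(0)F\rangle}{\cosh1}\ge\frac{\sum_{xy}G_{xy}(t)}{N\cosh1}\ge\frac{\|G(t)\|^2}{N\cosh1}\ge\frac{\mu^4N}{4\cosh1}.$$

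This proves Eq. (13). ∎

If $\mathcal P(n)$ is of order $n^{2-\tau}$, as percolation scaling predicts, then $W(\omega)$ is of order $(\ln1/\omega)^{2-\tau}$ and $M(H)$ is of order $(\ln1/H)^{2-\tau}$. These are the laws proposed in Ref. [2] for $h\ll J$. For $d\ge11$ the power law is a theorem, with $\tau=5/2$ [14].

From here on we use the absence of an infinite cluster at $p_c$. This is known for $d=2$ [15] and $d\ge11$ [14], and is established for all $d\ge2$ in the recent preprint [16]. The Aizenman–Barsky bound $[1-e^{-sN}]\ge c\sqrt s$ for small $s$ [17] then implies that, at $p_c$,

$$\mathcal P(n)\ge n^{-2/3}\quad\text{for infinitely many }n. \tag{16}$$

We next ask how far the line extends. Comparison with a chain stops at $h=J$, and no statement about all connected graphs can go further. Percolation clusters, however, have side branches almost everywhere, and these enhance the order. A similar principle underlies strict inequalities between percolation thresholds [18].

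**Theorem 3.** *For each $d\ge2$ there are $h_0>J$ and $\mu,c,A>0$ such that, for all $q\ge1/z$ and all $n$,*

$${\rm Prob}\big(n\le N<\infty,\ m(h_0)<\mu\big)\le Ae^{-cn}. \tag{17}$$

*Consequently $h_M\ge h_0>J$. For each $h<h_0$, Eqs. (12) and (13) hold uniformly for $p$ in a neighbourhood of $p_c$.*

Take $J\le h\le2J$. We build a subgraph of the cluster one site at a time, and follow $\chi_{a0}$, where $a$ is a movable marker. Initially the graph is the origin alone, $a=0$, and $\chi_{00}=1/(2h)$. There are three moves.

*Advance.* Attach a new site $v$ to the marker by one bond, and move the marker to $v$. This multiplies $\chi$ by at least $J/h$. Indeed, Eq. (8) with marker and varied site both equal to $v$ shows that $h_v\chi_{v0}$ is nonincreasing in $h_v$. The identity $[\mathcal H,[\mathcal H,Z_v]]=4h_v^2Z_v-4h_vJX_vZ_a$ gives

$$h_v\chi_{v0}=J\langle\psi|Z_0(\mathcal H-E_0)^{-1}X_vZ_a|\psi\rangle .$$

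As $h_v\to\infty$, $X_v$ freezes to $1$, and the right side tends to $J$ times the old value of $\chi_{a0}$.

*Decorate.* Attach a new site $u$ to the marker by one bond, leaving the marker in place. This multiplies $\chi$ by at least $2^{1/37}$. Attaching $u$ with field $2h$ does not decrease $\chi$. While that field is lowered to $h$, Eq. (3) gives $C_{au}^2\ge1/37$, and Eq. (8) gives the claim.

*Retreat.* Move the marker along an existing self-avoiding path of $j$ bonds. This multiplies $\chi$ by at least $(J/h)^{2j+2}(2j+3)^{-2}$. By Eq. (3), it suffices to bound from below the maximum $G_*$ over time of the end-to-end correlation of the isolated path. Repeated advances show that its end-to-end $\chi$ is at least $(J/h)^j/(2h)$. Its gap is at least the free-fermion value at $h=J$ [19],

$$4J\sin\frac{\pi}{4j+6}\ge\frac{4J}{2j+3}.$$

Finally, $G(t)\le G_*^{1/2}e^{-\Delta t/2}$ implies $G_*\ge(\Delta\chi/2)^2$, which is the stated factor.

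To use these moves we need many side branches. Call a site a *branch site* if at least three of its bonds are open. We claim that there is $\varepsilon>0$ with the following property. With probability at least $1-Ae^{-cn}$, every $n$-site set that contains the origin and is connected by open bonds has at least $\varepsilon n$ branch sites.

Suppose a set violates this. Explore it breadth-first from the origin, revealing the bonds of each site when that site is processed. Call a step exceptional if it omits some undiscovered open neighbour because that neighbour is outside the set. Such a step occurs only at the origin, at a branch site, or at a leaf of the search tree. The tree has at most $2+(z-2)\varepsilon n$ leaves, so at most $z\varepsilon n+3$ steps are exceptional. The exploration is determined by the bonds together with a list of these steps and of the directions taken at them. There are at most $\sum_{j\le z\varepsilon n+3}\binom nj2^{zj}$ lists.

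Fix a list, and tile the lattice by cubes of $2^d$ sites. Consider the first site processed in a cube other than that of the origin. It was reached by an open bond from outside the cube, and its $d$ bonds inside the cube are unrevealed. It is therefore a branch site with conditional probability at least $q^2\ge z^{-2}$. An exploration of $n$ sites makes at least $n/2^d-1$ such trials. By the Chernoff bound, the probability that it finds fewer than $\varepsilon n$ branch sites is at most $Ae^{-c_0n}$, with $c_0$ independent of small $\varepsilon$. For small enough $\varepsilon$ there are at most $Ae^{c_0n/2}$ lists, and the claim follows.

Now fix an integer $k$, and grow a tree $T$ in the cluster, starting from the origin. Whenever some site is at graph distance exactly $k$ from $T$, add a shortest path to it. If this stops after $\ell$ segments, then

$$|T|=1+\ell k,\qquad N\le|T|(2k-1)^d .$$

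Apart from the origin, $T$ has at most $\ell$ leaves. Because the segments are shortest paths, only the first site of a segment has open bonds to the earlier tree, and no segment has an internal shortcut. So at most $(z+1)\ell$ sites of $T$ have three or more open bonds within $T$.

Sum the claim over the possible sizes of $T$. Outside an event of probability $Ae^{-cn}$, whenever $n\le N<\infty$ the tree has at least $\varepsilon k\ell$ branch sites. It then has at least $\ell(\varepsilon k-z-1)/z$ distinct open neighbours outside itself. Assign each of them to one adjacent site of $T$.

Traverse $T$ depth-first, advancing to each new site and then decorating it with its assigned neighbours. There are $\ell k$ advances. There are at most $\ell$ retreats, of total length at most $\ell k$. Adding the remaining sites and bonds of the cluster only increases $\chi$. Using $S\ge\ln(2h\chi_{a0})$ and the concavity of the logarithm, we find

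$$S\ge\ell\Big\{\frac{(\varepsilon k-z-1)\ln2}{37z}-2\ln(2k+3)-5k\ln\frac hJ\Big\}. \tag{18}$$

Choose $k$ so that the first two terms sum to at least $2$. Then choose $h_0\in(J,2J]$ with $5k\ln(h_0/J)\le1$. For large $N$ we obtain $S(h_0)\ge\ell\ge cN$. The upper bound in Eq. (4) forces $m(h_0)\ge\mu$ for some $\mu>0$. This proves Eq. (17).

It remains to compare Eq. (17) with $\mathcal P(n)$; note that $1-p_c>1/z$. The sequence $u_n=qp^{-2}\,{\rm Prob}(N=n)/n$ satisfies $u_{n+n'}\ge u_nu_{n'}$ [15, Chap. 6]. Let $c$ be the constant in Eq. (17). By Eq. (16), some $n_1$ has $u_{n_1}>e^{-cn_1/2}$ at $p_c$, and by continuity this persists near $p_c$. Hence $\mathcal P(n)\ge A^{-1}e^{-cn/2}$ uniformly near $p_c$. So for large $n$, uniformly near $p_c$, we have $m(h_0)\ge\mu$ with conditional probability at least $1/2$. This shows $h_M\ge h_0$. It also replaces Eq. (15) in the proof of Eqs. (12) and (13), which used nothing else about $p$. ∎

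For $p>p_c$ the limit $\zeta=-\lim n^{-1}\ln\mathcal P(n)$ is positive [15]. Scaling theory identifies it with $\xi^{-D}$, where $\xi$ is the connectivity length and $D$ the fractal dimension. Theorem 3 shows that, for $h<h_0$ and $p$ near $p_c$,

$$\omega^{c_2\zeta+o(1)}\le W(\omega)\le\omega^{c_1\zeta+o(1)}\qquad(\omega\to0).$$

The Griffiths exponent is thus within constant factors of $\zeta$. For the whole range $h<h_M$ we can still identify the adjoining phases.

**Theorem 4.** *Let $0<h<h_M$.*

*(a) For every $p<p_c$ there is $\mu'>0$ such that the system in a cube has $m\ge\mu'$ with probability tending to one as the cube grows.*

*(b) For every $\alpha>0$, if $p>p_c$ is close enough to $p_c$, the cluster of the origin has ${\rm Prob}(\Delta\le\omega)\ge(\omega/h)^\alpha$ for all small $\omega$. Close enough to $p_c$, the averaged susceptibility $\sum_x[\chi_{0x}]$ is infinite.*

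The idea is to join ordered critical clusters by a walk that costs less than they gain. Fix $h_1$ and $\mu$ as in Eq. (15). For a subgraph with a chosen *centre* $a$, define its *gain* as $\sum_yC_{ay}^2$, computed in that subgraph at field $h_1$. Suppose that a walk of $w$ open bonds from $b$ to $b'$ visits the centres of disjoint open subgraphs with total gain $g$. Then, at field $h$,

$$2h_1\chi_{b'b}\ge e^{Lg-\gamma w},\qquad\gamma=\tfrac12\ln(1+4h_1^2/J^2). \tag{19}$$

To see this, start with all fields equal to $h_1$, so that $2h_1\chi_{bb}\ge1$, and move a marker along the walk. By Eq. (3), each step costs at most a factor $e^{-\gamma}$. At each centre, lower the fields of its subgraph to $h$ and apply Eq. (8). Finally lower all other fields.

At $p_c$, mark the clusters with $n\le N<\infty$ and $m(h_1)\ge\mu$. By the Cauchy–Schwarz inequality, each has a centre with gain at least $\mu^4N$. Take a cube $\Lambda$ of side $R$. By Eq. (15) and the ergodic theorem, with probability tending to one as $R\to\infty$, the marked clusters inside $\Lambda$ number at most $2\mathcal P(n)|\Lambda|/n$, and their total gain is at least

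$$g_0=\mu^6\mathcal P(n)|\Lambda|/2 .$$

Any $j$ points of $\Lambda$ lie on a lattice walk in $\Lambda$ of length at most $AR(j^{1-1/d}+1)$ between two prescribed corners. (Divide $\Lambda$ into about $j$ subcubes and visit them in snake order.) The centres therefore lie on a lattice walk of length at most $w_0=A|\Lambda|(\mathcal P(n)/n)^{1-1/d}$, and

$$w_0/g_0\le A\,\big(n^{d-1}\mathcal P(n)\big)^{-1/d}. \tag{20}$$

We take $n$ along the sequence in Eq. (16), on which this ratio tends to zero for every $d\ge2$.

For (b), fix large $n$ and $R$, and let the walks join the two ends of one edge of $\Lambda$. There are at most $2z^{w_0}$ walks of length at most $w_0$. So for one of them, with probability at least $z^{-w_0}/4$, there are disjoint open subgraphs of $\Lambda$ centred on the walk with total gain at least $g_0$. This event is increasing in the open bonds. By the FKG inequality, it occurs with the walk itself open with probability at least $(q_c/z)^{w_0}/4$, where $q_c=1-p_c$. The event involves finitely many bonds, so near $p_c$ its probability is at least half this bound.

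Place $j$ translates of $\Lambda$ in a row starting at the origin, and join consecutive walks by one more open bond. With probability at least $\{(q_c/z)^{w_0+1}/8\}^j$, Eq. (19) gives a site $x$ with

$$2h_1/\Delta\ge2h_1\chi_{0x}\ge\exp\{j(Lg_0-\gamma w_0-\gamma)\}.$$

By Eq. (20), the ratio of the two exponential rates in $j$ can be made arbitrarily small. This proves (b).

For (a), couple the bond configurations so that every bond open at $p_c$ is open at $p$. We use two results on the percolating phase:

- A site lies in a finite cluster of at least $n$ sites with probability at most $\exp(-cn^{1-1/d})$ [15, Chap. 8].
- There is $\rho$ such that the probability that $x,y$ are connected, but only by paths longer than $\rho|x-y|_1$, decays exponentially in $|x-y|_1$ [20].

By the first result, the marked clusters outside the infinite cluster carry less than half of the gain $g_0$, for large $n$ and then large $R$. We discard them.

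By the second, there is a stationary random radius $r(x)$ with an exponential tail, beyond which all sites connected to $x$ satisfy the distance bound. For $x,y$ in the infinite cluster, choose a third site of that cluster at $\ell^1$ distance $|x-y|_1+r(x)+r(y)$ from $x$. Passing through it joins $x$ to $y$ in at most $3\rho|x-y|_1+2\rho(r(x)+r(y))$ steps. The remaining centres $a_i$ thus lie on an open walk of length at most $3\rho w_0+4\rho\sum_ir(a_i)$. Separating the radii below and above $\sqrt n$, the ergodic theorem gives, with probability tending to one,

$$\sum_ir(a_i)\le|\Lambda|\big(2\mathcal P(n)/\sqrt n+Ae^{-c\sqrt n}\big).$$

For large $n$ in the sequence (16), the length of the walk is therefore an arbitrarily small fraction of $g_0$.

With probability tending to one, all $r(x)$ in $\Lambda$ are at most $R$. The walk then stays in a concentric cube $\Lambda'$ of side $AR$. Equation (19) gives $S\ge c|\Lambda'|$ for the system in $\Lambda'$. The upper bound in Eq. (4), which did not require a connected graph, gives $m\ge\mu'$. ∎

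Let $h_c(p)$ be the critical field for long-range order on the percolating side. Theorems 3 and 4 give

$$J<h_M\le h_c(p)\qquad\text{for all }p<p_c .$$

The jump of the phase boundary at $p_c$ is thus strictly larger than the critical field of the chain.

We close with the multicritical point, whose exponents have been studied numerically [5,21]. Suppose that, as $h\uparrow h_M$, the quantities $\liminf m_n$ and $\liminf\kappa_n$ vanish as $(h_M-h)^b$ and $(h_M-h)^y$. Taking $h_1=(h+h_M)/2$ in Eq. (14) gives

$$b\le y\le2b+1 .$$

Several questions remain. We have not shown that $S/N$ converges to a constant, which is what would turn Eqs. (12) and (13) into exact scaling functions. Above $h_M$ we obtain $\kappa_n\to0$ only along those sizes for which $m_n\to0$. We have also not proved that $h_c(p)$ tends to $h_M$ as $p\to p_c$, or determined the behaviour at $h_M$ itself.

In summary, ground-state order and an extensive tunnelling action are equivalent for the quantum Ising ferromagnet on any graph of bounded degree, up to an arbitrarily small change of field. The activated scaling proposed by Senthil and Sachdev for weak fields therefore holds wherever the critical clusters are ordered below $h_M$. In every dimension $d\ge2$, this range includes fields at which the Ising chain is already paramagnetic.
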